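\documentclass[a4paper,10pt,fleqn]{article}

\usepackage{amsmath}
\usepackage{theorem}
\usepackage{amssymb}
\usepackage{latexsym}

\theoremstyle{break}
\theorembodyfont{\rmfamily}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{de}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{nota}{Notation}
\newtheorem{conj}{Conjecture}

\newenvironment{pf}{\par\noindent\textbf{PROOF}\par\nopagebreak}{\hfill$\Box$\par\medskip}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Rank-unimodality in the generalized subword order\\ on large compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

In this paper we count, rank by rank, the words below a given word in the generalized subword order derived from the positive integers. We prove that these numbers form a unimodal sequence for all but finitely many words. This gives an affirmative answer to a conjecture of Vatter on compositions and layered permutations, up to finitely many possible exceptions (cf.\ \cite{vatter}, \cite{zz}).

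\section{INTRODUCTION}

Let $P$ be a poset. For words $u,w$ over $P$ we write $u\le w$ if some subword of $w$ dominates $u$ letter by letter. This is the generalized subword order $P^*$.

Its M\"obius function was found by Bj\"orner \cite{bjorner} for antichains, by Sagan and Vatter \cite{sv} for rooted forests, and by McNamara and Sagan \cite{ms} for every $P$. The first values beyond rooted forests are due to Tomie \cite{tomie}, who expressed them by Chebyshev polynomials.

The motivating case is the chain of positive integers. The words are then compositions, the rank $|w|$ is the sum of the letters, and $P^*$ is the pattern order on layered permutations. The rank numbers of this poset are less well understood than its M\"obius function. In ordinary subword order every principal ideal has log-concave rank numbers, by a theorem of Chase \cite{chase}. In Young's lattice infinitely many principal ideals are not even unimodal, as Stanton \cite{stanton} showed. For compositions there is the following conjecture, which is a case of a conjecture of McNamara and Steingr\'{\i}msson \cite{mst} on permutation patterns.

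\begin{conj}[{\cite[Conjecture 2.6]{vatter}}]\label{conj}
For every composition $w$, the polynomial $F_w(q):=\sum_{u\le w}q^{|u|}$ is unimodal.
\end{conj}

Sagan's theorem \cite{sagan} gives this for monotone $w$. Albert and Vatter checked it for $|w|\le34$ \cite{vatter}. Chen \cite{chen} proved it for at most six parts, as reported in \cite{zz}. Y.~Zhang and Z.~Zhang \cite{zz} proved it when $w$ has at most one descent, and when $w$ first increases and then decreases. For general $w$, the coefficients are known to increase up to rank $|w|/2$ by a theorem of Pouzet and Rosenberg \cite{pr}. Log-concavity is not available: for $w=22\cdots2$ the coefficients begin with $1,1,2,3,5$.

We remove all restrictions on the shape of $w$.

\begin{thm}\label{main}
There is a constant $N$ such that $F_w$ is unimodal for every composition $w$ with $|w|\ge N$.
\end{thm}

The proof uses compactness and gives no value of $N$. Thus we do not prove Conjecture \ref{conj} in full. What is left open is a finite set of compositions.

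If no letter and no run of ones in $w$ is dominant, the coefficients of $F_w$ satisfy a Gaussian local limit theorem. Otherwise they may have a long and almost flat top, on which a limit theorem does not see the sign of a difference. In that case we write $(1-q)F_w=A-q^{L+1}K$, where $A$ and $K$ have nonnegative coefficients. We show that the sign changes in a window where the first term decreases and the second increases. This extends the elementary argument for multiplication by $1+q+\cdots+q^L$ in \cite{sagan}, \cite{kg}. The tails of $F_w$, $A$ and $K$ are controlled by the classical method of exponential tilting, and their extreme parts by double counting.

\section{PRELIMINARIES}

In this section we fix notation and collect some identities. For a polynomial $B$, let $B[k]$ be the coefficient of $q^k$, and put $\Delta B=(1-q)B$. We call $k$ an \emph{ascent} of $B$ if $\Delta B[k]>0$, and a \emph{descent} if $\Delta B[k]<0$. We write $\preceq$ for coefficientwise inequality and put $\phi_L=q+\cdots+q^L$. Reversing $w$ does not change $F_w$.

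\begin{de}
A letter is \emph{big} if it is at least $2$. A \emph{feature} of $w$ is either a big letter or a maximal run of ones. Its \emph{length} is the sum of its letters.

If $u$ ends with a big letter, let $u^-$ be $u$ without that letter and put $Q_u=F_u-F_{u^-}$. Put $Q_\emptyset=1$. Let $Q'_v$ be $Q$ of the reverse of $v$.
\end{de}

\begin{de}
Embed a word $u\le w$ in $w$ by placing each letter as far left as possible, and fill the other positions with zeros. The resulting vector $\xi$ is a \emph{configuration} of rank $|u|$. A position is \emph{used} if its entry is nonzero, and \emph{skipped} otherwise. A vector with $0\le\xi_j\le w_j$ is a configuration if and only if each nonzero entry is larger than every letter of $w$ in the block of skipped positions just before it. The \emph{value} of a feature is the sum of its entries.
\end{de}

The values of the features determine $\xi$. The restriction of a configuration to a block of consecutive positions is again a configuration. The polynomial $Q_u$ counts the configurations that use the last letter of $u$.

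The first identity below, and the inequality $H_u\succeq0$ in Proposition \ref{propA}, also appear in \cite{zz}.

\begin{prop}\label{ident}
If $L$ is at least as large as every letter of $u$ and $v$, then
\begin{equation}\label{letter}
F_{uLv}=\phi_LF_uF_v+F_u+F_v-F_uF_v .
\end{equation}
If $u$ does not end with $1$ and $v$ does not begin with $1$, then
\begin{equation}\label{run}
F_{u1^Lv}=\phi_LQ_uQ'_v+F_{uv}.
\end{equation}
Let $u(a)$ be the part of $u$ before its last letter $\ge a$, and $v(a)$ the part of $v$ after its first letter $\ge a$. Summing over the $a\ge1$ for which both exist, we have
\begin{equation}\label{join}
F_{uv}=F_uF_v-\sum_a q^aF_{u(a)}F_{v(a)} .
\end{equation}
\end{prop}

\begin{pf}
A word below $uLv$ but not below $u$ is uniquely $yaz$ with $y\le u$, $ya\not\le u$, $a\le L$ and $z\le v$. The pairs $(y,a)$ are counted by $\phi_LF_u-(F_u-1)$. This gives (\ref{letter}).

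The words below $u1^Lv$ but not below $u1^{L-1}v$ are the words $y1^Lz$ with $y$ counted by $Q_u$ and $z$ counted by $Q'_v$. This gives (\ref{run}).

A word below $uv$ is uniquely $yz$, where $y$ is its longest prefix below $u$, and $z\le v$. The remaining pairs $y\le u$, $z\le v$ are those with $z=az'$, $y\le u(a)$ and $z'\le v(a)$. This gives (\ref{join}).
\end{pf}

By (\ref{letter}) we may interchange the two sides of a largest letter without changing $F_w$, and we may repeat this inside either side. So any run can be moved to the right end of $w$, and the features stay the same.

\begin{nota}\label{AK}
Let $L$ be the length of a longest feature of $w$. We exclude the trivial case $w=1^L$. We may assume that $w$ is of one of the following types.

Type I: $w=uLv$. Put $K=F_uF_v$ and $A=(2q-1)F_uF_v+(1-q)(F_u+F_v)$.

Type II: $w=u1^L$. Put $v=\emptyset$, $K=Q_u$ and $A=F_u-qF_{u^-}$.

By Proposition \ref{ident}, in both cases $A(1)=K(1)$ and
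\begin{equation}\label{window}
\Delta F_w=A-q^{L+1}K .
\end{equation}
\end{nota}

\begin{prop}\label{propA}
(a) We have $H_u:=(2q-1)F_u+1-q\succeq0$ and $A\succeq0$. Lengthening a feature of $u$ or $v$ does not lower any coefficient of $A$.

(b) Let $k\ge2$. In type I, $K[k-1]-K[k]\le A[k]\le2K[k-1]$. In type II, $F_u[k]-F_u[k+1]\le A[k]\le F_u[k]$.

(c) For $x\ge1$ we have $A(x)\ge F_u(x)F_v(x)/2$.
\end{prop}

\begin{pf}
Every nonempty word below $u$ arises from a word below $u$ by appending $1$ or by raising the last letter by one. Hence $H_u\succeq0$.

In type I we have $A=H_u(F_v-1)+qF_u+1-q$, and $A$ is symmetric in $u$ and $v$. This gives (a). Since $H_u\preceq2qF_u$, it also gives the upper bound in (b). The lower bound in (b) and statement (c) follow from $F_u+F_v\preceq K+1$.

In type II, $A$ counts the words below $u$ that do not end with $1$, which gives (a). Statements (b) and (c) follow from $(q+q^2)F_{u^-}\preceq F_u$.
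\end{pf}

\begin{de}
A \emph{product} is a polynomial $\Pi=F_{u_1}\cdots F_{u_h}$, together with its list of words. Its configurations are tuples of configurations, and its features are those of the $u_j$. Let $n$ be its number of big letters and $L=L_1\ge L_2\ge\cdots$ the lengths of its features.

To \emph{remove} a feature $f$ is to replace the word $ufv$ by the two words $u,v$. Let $\Pi_d$ be obtained by removing the $d$ longest features.

A \emph{term} of $\Pi$ is a product obtained as follows. We delete any number of whole features from the ends of each word. Then we may concatenate neighbouring words, provided that two big letters meet at each junction. Every term is $\preceq\Pi$. A \emph{combination} of $\Pi$ is a sum of boundedly many polynomials $\pm q^j\Pi'$, where $j\ge0$ is bounded and $\Pi'$ is a term.
\end{de}

We always work with a sequence of products having boundedly many words. The symbols $o$, $O$, $\to$ and the word ``bounded'' refer to this sequence, and we pass to subsequences freely. Positive constants are denoted by $c$ and $C$.

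Let $B$ be a combination of $\Pi$. Apply (\ref{letter}) or (\ref{run}) to each term that contains the longest feature. We obtain combinations $K_B$ and $E_B$ of $\Pi_1$ such that
\begin{equation}\label{corner}
B=\phi_LK_B+E_B,\qquad \Delta B=A_B-q^{L+1}K_B,\qquad A_B:=qK_B+\Delta E_B .
\end{equation}
Lengthening this feature by one adds $q^{L+1}K_B$ to $B$.

\begin{de}
Let $x=e^t$ with $t_0\le t\le T$. Here $t_0=\log(9/10)$, and $T$ is a constant fixed after Lemma \ref{basic}. Let $\Prob_t$ give each configuration of $\Pi$ a probability proportional to $x^{\mathrm{rank}}$. Let $S$ be the rank, $\mu(t)$ its mean, and $\psi(\theta)=\Pi(xe^{\ii\theta})/\Pi(x)$. For a feature of length $L$ put
\[
\ell=\min(L,1/|t|),\qquad W=1+\phi_L(x)\asymp\ell\max(1,x^L).
\]
Put $\sigma(t)^2=\sum\ell^2$, summed over all features. The corresponding objects for $\Pi_d$ are $S_d,\mu_d,\psi_d,\sigma_d$.
\end{de}

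We use one result from probability.

\begin{prop}[\cite{peligrad}]\label{clt}
Fix $\rho<1$. Let $X_j$ be a square integrable function of the $j$th state of a Markov chain, not necessarily homogeneous, in which consecutive states have maximal correlation at most $\rho$. Then $\mathrm{Var}\sum X_j\asymp\sum\mathrm{Var}X_j$, with constants depending only on $\rho$. For a triangular array of such variables, Lindeberg's condition implies that $\sum X_j$ is asymptotically normal.
\end{prop}

\section{MAIN RESULTS}

In this section we prove Theorem \ref{main}. Lemmas \ref{basic}--\ref{plateau} give a local limit theorem, and Lemmas \ref{top}--\ref{locate} locate the ascents and descents.

\begin{lem}\label{basic}
Let $x\ge9/10$.

(a) If $u$ ends with a big letter, then $F_u(x)\le5Q_u(x)$.

(b) Let $\Pi'$ arise from $\Pi$ by removing $d$ features. Then $\Pi(x)\asymp\Pi'(x)\prod W$, where the product is over these features. The joint law of their values and of the remaining configuration is at most $C$ times the product of the laws $x^a/W$ $(0\le a\le L)$ and the law $\Prob_t$ of $\Pi'$. The constants depend only on $d$.
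\end{lem}

\begin{pf}
(a) Write $u=u'1^rb$, where $u'$ does not end with $1$, and put $R=1+\phi_r(x)$. By induction and (\ref{run}), $F_{u^-}(x)\le(4+R)Q_{u'}(x)$. Also $Q_u(x)\ge(x^{r+1}+x^2R)Q_{u'}(x)$. We have $4(x^{r+1}+x^2R)\ge4+R$, because either $r=0$ and $x+x^2\ge1.71$, or $R\ge1.9$. Hence $F_{u^-}(x)\le4Q_u(x)$.

(b) It suffices to show $F_{ufv}(x)\asymp F_u(x)WF_v(x)$ for a feature $f$. The upper bound is clear. If $f$ is a run, the lower bound follows from (\ref{run}) and (a). If $f$ is a big letter, take a configuration of $u$ that uses the last big letter of $u$, if there is one. These carry at least a fifth of $F_u(x)$. Follow it by any value $\ge2$ on $f$ and by any configuration of $v$.
\end{pf}

By (b), the value of a feature has probability at most $C/\ell$ at each point. Its distance from $L$ (if $t\ge0$) or from $0$ (if $t\le0$) has $r$th moment $O(\ell^r)$. For $x\ge2$ its mean distance from $L$ is at most $C/x$, with $C$ absolute. So we can fix $T$ such that
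\begin{equation}\label{T}
\deg\Pi-\mu(T)\le(n+1)/7
\end{equation}
for all products of at most three words.

Now read a configuration from right to left. The entries already read constrain the others only through the nearest nonzero entry, and they do not constrain them at all if the next position is used. Hence (a) gives the following property.

\begin{quote}
(R) Given all entries to its right, a big letter is used with probability at least $1/5$. If it is used, then the joint law of its entry and of all entries to its left does not depend on the entries to its right.
\end{quote}

A \emph{unit} is a big letter together with the possibly empty run before it, or a run at the end of a word. The units, each together with the nearest nonzero entry to its right, form a Markov chain. By (R), at each step the next state is with probability $1/5$ drawn independently of the present one. So Proposition \ref{clt} applies with $\rho=\sqrt{4/5}$, whatever the number of words. In particular
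\begin{equation}\label{var}
\mu'(t)=\mathrm{Var}_tS\le C\sigma(t)^2 .
\end{equation}

\begin{lem}\label{fourier}
Let $B$ be a combination of $\Pi$, let $|\theta|\le\pi$, and let $J$ be a set of at most eight features. Then
\[
\frac{|B(xe^{\ii\theta})|}{\Pi(x)}\le C\exp\Bigl(-c\sum\min(\ell^2\theta^2,1)\Bigr)
\quad\text{and}\quad
\frac{|B(xe^{\ii\theta})|}{\Pi(x)}\le C\prod_J\frac1{\ell|\theta|} .
\]
The sum is over all features. For $B=\Pi$ the first bound holds with $C=1$.
\end{lem}

\begin{pf}
First let $B=\Pi$, and condition on the set of used big letters. Call a unit \emph{good} if its own big letter and the preceding big letter of its word are used, as far as these exist. Conditionally, each good unit is independent of all other entries. Its generating function is $q^{r+1}+(1+\phi_r)(q^2+\cdots+q^b)$ for a unit $1^rb$, and $1+\phi_r$ for a final run.

A law proportional to $x^a$ on $m\ge2$ consecutive integers has a characteristic function of modulus at most $1-c\min(\ell^2\theta^2,1)$, where $\ell=\min(m,1/|t|)$. So the $j$th unit, if good, contributes a factor of modulus at most $1-\delta_j$. Here $\delta_j$ is $c$ times the sum of $\min(\ell^2\theta^2,1)$ over its features. Keep only the even or only the odd $j$, whichever gives the larger sum $\sum\delta_j$. By (R), each of these units is good with conditional probability at least $1/25$ as we move left. Hence $|\psi(\theta)|\le\prod(1-\delta_j/25)$, which gives the first bound.

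For the second bound, fix the values outside $J$. For each letter in $J$, fix whether its value is $0$, $1$ or at least $2$. For each run in $J$, fix whether its value is $0$, $L$ or in between. The allowed values on $J$ then form a product of intervals. The sum of $(xe^{\ii\theta})^a$ over an interval in $[0,L]$ is $O(\max(1,x^L)/|\theta|)$, which is $O(W/(\ell|\theta|))$. Now sum over the fixed data and use Lemma \ref{basic}(b).

Finally, a term $\Pi'$ satisfies these bounds for its own features. The missing features are accounted for by the ratio $\Pi'(x)/\Pi(x)$. By Lemma \ref{basic}, this ratio is at most $(4/5)^m$ if $m$ big letters are missing. It is also at most $C\prod1/\ell$, taken over the missing features in $J$.
\end{pf}

\begin{lem}\label{couple}
If $B$ is a combination of $\Pi$ and $\theta\to0$, then
\[
B(xe^{\ii\theta})=B(x)\psi(\theta)+o(\Pi(x)).
\]
\end{lem}

\begin{pf}
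We may assume that $B$ is a term. Since $\phi_aF_{u(a)}\preceq F_u$ and $\phi_aF_{v(a)}\preceq F_v$, the summands with $a>m$ in (\ref{join}) have total weight at most $F_u(x)F_v(x)$ times
\[
\sum_{a>m}\frac{x^a}{\phi_a(x)^2}\le\sum_{a>m}\Bigl(\frac1{\phi_{a-1}(x)}-\frac1{\phi_a(x)}\Bigr)\le\frac1m .
\]
So it suffices to treat terms without concatenation. We may also assume $B(x)\ge c\Pi(x)$. By reversal we can treat one end of one word at a time. Thus let $u'$ arise from $u$ by deleting features at the right end, with $F_{u'}(x)\ge cF_u(x)$. It is enough to couple the two ranks so that their difference is tight.

By Lemma \ref{basic}, there are boundedly many deleted features and each has bounded $W$. So their total value is tight. Call a feature \emph{free} if it is a used big letter, or a run with value strictly between $0$ and $L$. As in (R), the law of a free feature and of everything to its left does not depend on the entries to its right. Generate the two configurations from right to left. Do this independently until a feature of $u'$ is free in both, and identically from that feature on.

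By (R), the number of features passed before this time is tight. A feature fails to be free with probability at most $C/\ell$, so the largest $\ell$ among those passed is tight. On each of them both values lie within a tight distance of the same end of $[0,L]$. This proves the lemma.
\end{pf}

\begin{lem}\label{local}
Suppose that $\sigma=\sigma(t)\to\infty$ and that $\ell_j/\sigma\to\lambda_j$ for each $j$. Put $\mu=\mu(t)$.

(a) Along a subsequence, $(S-\mu)/\sigma$ converges in law to a sum $Z=G+\sum_jU_j$ of independent centred variables. Here $G$ is Gaussian or zero. The variable $U_j$ is zero if $\lambda_j=0$, and otherwise has a density proportional to an exponential function on an interval. The variable $Z$ has a log-concave density $p$. If $t=0$, then $U_j$ is uniform on $[-\lambda_j/2,\lambda_j/2]$, and $\mu=\mu_1+L/2+o(\sigma)$.

(b) Let $B$ be a combination of $\Pi$ and put $g(k)=B[k]x^k/\Pi(x)$. Then $g(k)=O(1/\sigma)$ uniformly in $k$. If $(k-\mu)/\sigma\to z$ and $p$ is continuous at $z$, then
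\[
\sigma g(k)=p(z)B(x)/\Pi(x)+o(1).
\]
When $t=0$ we allow $z=\pm\infty$, with $p(z)=0$.

(c) If $\lambda_1=0$, then $Z$ is Gaussian, and for $r=1,2$ the backward differences of $g$ satisfy
\[
\sigma^{r+1}\Delta^rg(k)=p^{(r)}(z)B(x)/\Pi(x)+o(1).
\]
\end{lem}

\begin{pf}
(a) Put $\chi(\theta)=\phi_L(xe^{\ii\theta})/\phi_L(x)$, and let $\theta\to0$. Apply (\ref{corner}) to $\Pi$, and Lemma \ref{couple} to $K_\Pi$ and $E_\Pi$. We get
\[
\psi(\theta)=\chi(\theta)\psi_1(\theta)+(1-\chi(\theta))\psi_1(\theta)E_\Pi(x)/\Pi(x)+o(1).
\]
The middle term tends to zero, because $E_\Pi(x)/\Pi(x)=O(1/W)$, and $\chi(\theta)\to1$ when $W$ is bounded.

We repeat this $d$ times, where $d\to\infty$ slowly enough. On the scale $\sigma$, the rank $S$ then has asymptotically the law of $S_d$ plus $d$ independent variables, with laws proportional to $x^a$ on $[1,L_j]$. All variances are $O(\sigma^2)$, so the means agree up to $o(\sigma)$. The $d$ variables give $\sum U_j$. Every feature of $\Pi_d$ has $\ell=o(\sigma)$, so the third moments of its centred units sum to $o(\sigma^3)$. Thus either $\mathrm{Var}S_d=o(\sigma^2)$, or Proposition \ref{clt} shows that $S_d$ is asymptotically normal.

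The first bound of Lemma \ref{fourier} shows that $Z$ is not constant. Log-concavity is preserved by convolution and by limits.

(b), (c) Suppose first that $\lambda_1=0$. We use Fourier inversion. For $|\theta|\le1/\ell_8$, Lemma \ref{fourier} gives the bound $C\exp(-c\sigma^2\theta^2)$. For larger $|\theta|$, the geometric mean of its two bounds is at most $C(\ell_8|\theta|)^{-4}\exp(-c\sigma^2/\ell_8^2)$. Since $\sigma/\ell_8\to\infty$, the integral of this against $|\theta|^r$ is $o(\sigma^{-r-1})$ for $r\le2$. Now (b) and (c) follow from (a), Lemma \ref{couple} and dominated convergence.

Suppose next that $\lambda_1>0$. Lemma \ref{basic}(b) gives $g(k)=O(1/\sigma)$. We also have $|1-x|=O(1/\sigma)$. So (\ref{corner}) gives
\[
|g(k)-g(k-1)|\le\frac C{\sigma^2}+\frac C\sigma\sum_{0\le j\le C}\bigl(\Prob_t(S_1=k-j)+\Prob_t(S_1=k-L-j)\bigr).
\]
If $\sigma_1\asymp\sigma$, then the limit law of $S_1$ on the scale $\sigma$ has no atom, by (a). If $\sigma_1=o(\sigma)$, then $Z=U_1$. In that case $S_1$ and $S_1+L$ concentrate at the ends of the support of $p$, and $p$ is discontinuous at each finite end.

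In both cases the oscillation of $\sigma g$ on $[k,k+\eps\sigma]$ is small when $\eps$ is small. By (a) and Lemma \ref{couple}, the sum of $g$ over this interval is $\Prob(z\le Z\le z+\eps)B(x)/\Pi(x)+o(1)$. Letting $\eps\to0$ proves (b).
\end{pf}

\begin{lem}\label{plateau}
In Lemma \ref{local} let $t=0$. Let $0<\Lambda\le\infty$ and $\Lambda\ge\lambda_1$. Let $z>-\Lambda/2$ be an interior point of the support of $p$. Then $p$ is continuous at $z+\Lambda$, and $p(z+\Lambda)<p(z)$.
\end{lem}

\begin{pf}
We may assume $\Lambda<\infty$. Put $s=z+\Lambda$, so that $s>|z|$ and $s>\lambda_1/2$. The density $p$ is discontinuous only when $Z=U_1$, and then only at $\pm\lambda_1/2$. It is symmetric and log-concave. So if $p(s)\ge p(z)$, then $p$ is a positive constant on $[-s,s]$.

Suppose that this happens and that $\lambda_1>0$. Then $Z-U_1$ is not zero, so it has a symmetric log-concave density $p_1$. Differentiating the convolution gives $p_1(r+\lambda_1/2)=p_1(r-\lambda_1/2)>0$ for almost all $r\in(\lambda_1/2,s)$. Hence $p_1$ is also constant on $[-s,s]$.

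By repetition, every $Z-U_1-\cdots-U_d$ has a density that is constant and maximal on $[-s,s]$. The variances are bounded, so these constants are bounded below. Therefore $G$ has a positive constant density on $[-s,s]$, which is impossible.
\end{pf}

The next two lemmas treat the ranks that the tilts in $[t_0,T]$ do not reach.

\begin{lem}\label{top}
Let $B=\Pi=F_w$, or let $B=A$ and $\Pi=F_uF_v$ as in Notation \ref{AK}. Suppose that $\deg\Pi\to\infty$ and that $k$ is an ascent of $B$. Then $k\le\deg\Pi_1+C$. Moreover $\deg\Pi-k\to\infty$, and eventually $\deg\Pi-k\ge n/6$.
\end{lem}

\begin{pf}
Lengthening a feature does not lower any coefficient of $B$, by Proposition \ref{propA}(a). So $K_B\succeq0$, and (\ref{corner}) gives $k\le\deg A_B\le\deg\Pi_1+C$. If $n$ is bounded, then $L\to\infty$ and we are done.

Let $n\to\infty$. In a configuration of rank $\deg\Pi-m$, at least $n-2m$ big letters have their full value and do not directly follow a skipped position. Any one of them can be lowered by one. Each result arises in at most $m+1$ ways. Hence $\Pi[j]\ge3\Pi[j+1]$ whenever $\deg\Pi-j-1\le(n-3)/5$. This proves the lemma for $F_w$, and Proposition \ref{propA}(b) then proves it for $A$.
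\end{pf}

\begin{lem}\label{bottom}
Let $B=\Pi=F_uF_v$, or let $B=Q_u$ and $\Pi=F_u$. Suppose that $\deg\Pi\to\infty$, and let $k$ be the first descent of $B$. Then $k>L/2$ and
\[
(k-\mu(t_0))/\sqrt{n+1}\to\infty .
\]
\end{lem}

\begin{pf}
In this proof a configuration means one counted by $B$. Let $k_0$ be their least rank. Let $c_k(s)$ be the number of those of rank $k$ with $s$ skipped positions.

Fix the positions and values of the entries $\ge2$. Each gap between them contains some ones followed by zeros. The numbers of ones range independently over intervals, each of which ends with the filled gap. So we get a product of chains, whose rank numbers are symmetric and unimodal. A configuration of rank $k-1$ with $s$ skipped positions lies $s$ steps below the top of its product, and at most $k-1-k_0$ steps above the bottom. Therefore
\begin{equation}\label{ones}
c_k(s-1)\ge c_{k-1}(s)\qquad\text{for }s\ge k-k_0 .
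\end{equation}

If the longest feature is a run, then $s\ge L-(k-1)$ for every configuration of rank $k-1$. So (\ref{ones}) gives $k>L/2$. If it is a letter, we may write $u=u_1Lu_2$. Then $k>L$ follows from Proposition \ref{propA}(a), together with (\ref{window}) when $B=F_uF_v$, and with
\[
\Delta Q_u=(H_{u_1}-q^{L+1}F_{u_1})Q_{u_2}
\]
when $B=Q_u$. This proves the lemma when $n$ is bounded, since $\mu(t_0)=O(n+1)$.

Now let $n\to\infty$, and suppose that $k\le\mu(t_0)+O(\sqrt n)$. Then $k=O(n)$. We derive a contradiction. Let $\delta>0$ be a small constant.

\medskip
\underline{Case 1} \ $k-k_0\le\delta n$.

Let $s\le n/4$. In a configuration with $s$ skipped positions, at least $n/2$ big letters are used and do not directly follow a skipped position. All their entries may be lowered to $1$. So at ranks $k-1$ and $k$, at most $\delta n$ of these entries exceed $1$. Changing one such entry from $1$ to $2$ and double counting gives $c_k(s)\ge Rc_{k-1}(s)$, where $R=1/(2\delta)-1$. With (\ref{ones}) we get, for $n/8\le s_0\le n/4$,
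\[
B[k-1]>B[k]\ge R\sum_{s<s_0}c_{k-1}(s)+\sum_{s>s_0}c_{k-1}(s).
\]
Hence $\sum_{s\le s_0}c_{k-1}(s)\ge1+R\sum_{s<s_0}c_{k-1}(s)$ for all these $s_0$. It follows that $B[k-1]\ge R^{n/8-2}$. For small $\delta$ this contradicts $B[k-1]\le k2^k=e^{O(n)}$.

\medskip
\underline{Case 2} \ $k-k_0>\delta n$.

Put $x=9/10$. We first claim that for all $d\ge0$,
\begin{equation}\label{growth}
B[k-1-d]\le e^{O(\sqrt n)}x^dB[k-1].
\end{equation}
Let $\Pi^{(j)}$ be $\Pi$ cut off after its $j$th big letter, and let $\nu_j$ be its mean rank at $t_0$. Put $\nu_0=0$. By Lemma \ref{basic} and (\ref{var}), there is $D=O(\sqrt n)$ with the following properties. We have $|\nu_{j+1}-\nu_j|\le D$ and $\nu_n\ge k-2D$. At least a tenth of $\Pi^{(j)}(x)$ comes from left parts that use the $j$th big letter and have rank within $D$ of $\nu_j$. We call these left parts \emph{typical}.

Since $B$ is nondecreasing up to $k-1$, we may assume $d\ge3D$. Take a configuration of rank $k-1-d$. Let $\rho_j$ be the rank of its part to the right of the $j$th big letter, with $\rho_0=k-1-d$. Choose the first $j$ with $\nu_j+\rho_j\ge k-3D$. Then $j\ge1$ and $\nu_j+\rho_j<k-2D$.

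The number of configurations with this $j$ and this right part is at most $\Pi^{(j)}(x)x^{-(k-1-d-\rho_j)}$. On the other hand, any typical left part can be joined to this right part. This gives at least $\frac1{10}\Pi^{(j)}(x)x^{-(k-4D-\rho_j)}$ configurations of rank less than $k$. We sum over the right parts and over $j$, and use $\sum_{m<k}B[m]\le kB[k-1]$. This proves (\ref{growth}).

Taking $d=k-1-k_0$ in (\ref{growth}) gives $B[k-1]\ge e^{cn}$. A configuration is determined by the values of its used big letters and by the numbers of entries $1$ before, between and after them in each word. So for a small constant $\eta>0$, only $o(B[k-1])$ configurations of rank $k-1$ use fewer than $\eta n$ big letters. We discard these.

A \emph{move} changes one entry by one and produces a configuration. Let $N^+$ and $N^-$ be the numbers of upward and downward moves. A move changes $N^+$ and $N^-$ by $O(1)$. Indeed, it affects only the moves at its own position, at the next position, and at the nearest used position on each side.

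Every used big letter supplies a move. If its entry can be neither raised nor lowered, then it directly follows a block of skipped positions, and the first of these can be raised to $1$. So $N^++N^-\ge\eta n$.

Call a remaining configuration of rank $k-1$ \emph{bad} if $N^+<1.02N^-$. From each bad configuration make $d=\lfloor\gamma n\rfloor$ uniformly random downward moves, where the constant $\gamma$ is much smaller than $\eta$. At each step, $N^+$ after the move is at most $1.05$ times $N^-$ before it. So the probability of a path is at most $1.05^d$ times that of its reverse under uniformly random upward moves. By (\ref{growth}), the number of bad configurations is at most $1.05^dB[k-1-d]=o(B[k-1])$.

All other remaining configurations satisfy $N^+\ge1.02N^-$ and $N^+\ge\eta n/2$. Double counting the upward moves from them gives
\[
B[k]\ge\sum\frac{N^+}{N^-+O(1)}\ge(1.01-o(1))B[k-1].
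\]
So $k$ is not a descent, which is a contradiction.
\end{pf}

From now on $\Prob$, $\mu$ and $\sigma$ without an argument refer to $t=0$.

\begin{lem}\label{locate}
Fix $\eps>0$ and suppose that $\sigma\to\infty$. Eventually the following statements hold.

(a) For $B,\Pi$ as in Lemma \ref{top}, no ascent $k$ satisfies both $k\ge\mu+\eps\sigma$ and $\Prob(S_1\le k-L)\ge\eps$.

(b) For $B,\Pi$ as in Lemma \ref{bottom}, no descent $k$ satisfies both $k\le\mu-\eps\sigma$ and $\Prob(S_1\ge k)\ge\eps$.
\end{lem}

\begin{pf}
Suppose that there is such a $k$. In (b) we may take it to be the first descent. Put $y=k-L-1$ in (a), and $y=k$ in (b). We shall use tilts $t\ge0$ in (a) and $t\le0$ in (b). For these, $B(x)\asymp\Pi(x)$ by Proposition \ref{propA}(c) and Lemma \ref{basic}(a).

In (a), Lemma \ref{top} and (\ref{T}) give $k<\mu(T)$ and $y<\mu_1(T)$. In (b), Lemma \ref{bottom} gives $k>\mu(t_0)$. It also gives $y>\mu_1(t_0)$, because $\mu_1(t_0)\le\mu(t_0)+O(\sqrt{n+1})$ by Lemma \ref{basic}(b). So the tilts chosen below exist.

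Moreover, the scale tends to infinity at these tilts. Indeed $\deg\Pi-\mu(t)\le C\sigma(t)^2$ for $t\ge0$, and $\mu(t)\le C\sigma(t)^2$ for $t\le0$, and the same holds for $\Pi_1$. The left sides tend to infinity by Lemmas \ref{top} and \ref{bottom}.

\medskip
\underline{Case 1} \ $L=o(\sigma)$.

Choose $t$ with $\mu(t)=k$. We have $\ell_1/\sigma(t)\le L/\sigma\to0$. By (\ref{var}), $|t|\sigma\ge c$. If $|t|L\le1$ then $\sigma(t)=\sigma$, and otherwise $\sigma(t)\ge1/|t|$. Thus $|t|\sigma(t)\ge c$. With $g$ as in Lemma \ref{local},
\[
x^k\Delta B[k]/\Pi(x)=\Delta g(k)+(1-x)g(k-1).
\]
By that lemma, the first summand is $o(\sigma(t)^{-2})$. The second has the sign of $-t$ and modulus at least $c\sigma(t)^{-2}$. This is a contradiction in both (a) and (b).

\medskip
In the other cases $L\ge c\sigma$, and we use
\[
\Delta B[k]=A_B[k]-K_B[k-L-1].
\]
If $\sigma_1$ were bounded, our assumption on $k$ would contradict $k\le\deg\Pi_1+C$ in (a), and $k>L/2$ in (b). So $\sigma_1\to\infty$.

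\medskip
\underline{Case 2} \ $L\ge c\sigma$, and both $\Prob(S_1\le y)$ and $\Prob(S_1\ge y)$ are bounded below.

Let $p$ be the limit density of $\Pi_1$ at $t=0$. Then $(y-\mu_1)/\sigma_1$ tends to an interior point $z$ of its support. Put $\Lambda=\lim L/\sigma_1$. Since $B(1)\asymp L\Pi_1(1)$ and $L\to\infty$, (\ref{corner}) gives $A_B(1)=K_B(1)\asymp\Pi_1(1)$.

Recall that $\mu=\mu_1+L/2+o(\sigma)$. In (a) this gives $z>-\Lambda/2$. By Lemmas \ref{local} and \ref{plateau},
\[
\sigma_1\Delta B[k]/K_B(1)\to p(z+\Lambda)-p(z)<0 .
\]
In (b) it gives $z<\Lambda/2$, and by symmetry the limit is $p(z)-p(z-\Lambda)>0$. Both are contradictions.

\medskip
\underline{Case 3} \ $L\ge c\sigma$, and $\Prob(S_1\ge y)\to0$ in (a), or $\Prob(S_1\le y)\to0$ in (b).

Choose $t$ with $\mu_1(t)=y$. We claim that $|t|L\to\infty$. Otherwise $|t|\sigma_1$ is bounded and $t\to0$. By (\ref{var}), the density of $\Prob_t$ with respect to $\Prob$ then has bounded second moment $\Pi_1(x^2)\Pi_1(1)/\Pi_1(x)^2$. By Lemma \ref{local}, both sides of $y$ have $\Prob_t$-probability bounded below. By the Cauchy--Schwarz inequality the same holds for $\Prob$, contrary to our assumption.

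Now $(1-x)B(x)=A_B(x)-x^{L+1}K_B(x)$. The left side has modulus of order $\max(1,x^L)\Pi_1(x)$, while $A_B(x)$ and $K_B(x)$ are $O(\Pi_1(x))$. Hence $K_B(x)\ge c\Pi_1(x)$ in (a), and $A_B(x)\ge c\Pi_1(x)$ in (b).

Put $M=\Pi_1(x)x^{-y}/\sigma_1(t)$, and apply Lemma \ref{local}(b) to $\Pi_1$ with $z=0$. In (a) we get $K_B[y]\ge cM$ and $A_B[k]=O(x^{-L}M)=o(M)$. In (b) we get $A_B[k]\ge cM$ and $K_B[k-L-1]=O(x^LM)=o(M)$. Again both are contradictions.
\end{pf}

We can now prove the result stated in the introduction.

\begin{thm}\label{last}
The polynomial $F_w$ is unimodal for all but finitely many compositions $w$.
\end{thm}

\begin{pf}
Suppose that there is a sequence of counterexamples with $|w|\to\infty$. Put $\Pi=F_w$ and $D=\Delta F_w$. Then $\sigma\to\infty$. Below, $\eps>0$ is a sufficiently small constant.

Suppose first that $L=o(\sigma)$. In each part of Lemma \ref{locate}, the condition on $S_1$ then follows from the other condition. So $D[k]\ge0$ for $k\le\mu-\eps\sigma$, and $D[k]\le0$ for $k\ge\mu+\eps\sigma$. By Lemma \ref{local}(c), $D$ is decreasing on $|k-\mu|\le2\eps\sigma$. Hence $F_w$ is unimodal.

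So we may assume $L\ge c\sigma$. We use Notation \ref{AK}, so that $\Pi_1=F_uF_v$ and
\[
D[k]=A[k]-K[k-L-1].
\]
If $\sigma_1$ is bounded, then $\deg A<L$, and $F_w$ is unimodal because $A,K\succeq0$. So let $\sigma_1\to\infty$.

Let $\alpha$ be the last ascent of $A$, and $\beta$ the first descent of $K$. Then $D$ is nonincreasing on $[\alpha,\beta+L]$. Therefore it is enough to prove
\begin{equation}\label{goal}
D[k]\ge0\ \text{ for }k\le\alpha,\qquad D[k]\le0\ \text{ for }k\ge\beta+L .
\end{equation}
We have $\mu=\mu_1+L/2+o(\sigma)$. So Lemma \ref{locate}, applied to $F_w$, gives
\begin{equation}\label{known}
D[k]\ge0\ \text{ for }k\le\mu_1+\eps\sigma_1,\qquad D[k]\le0\ \text{ for }k\ge\mu_1-\eps\sigma_1+L .
\end{equation}

If $L_2=o(\sigma_1)$, then Lemma \ref{locate}, applied to $A$ and $K$, gives $\alpha<\mu_1+\eps\sigma_1$ and $\beta>\mu_1-\eps\sigma_1$. So (\ref{goal}) follows from (\ref{known}).

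Thus we may assume $L_2\ge c\sigma_1$. If $\sigma_2$ is bounded, then Lemmas \ref{top} and \ref{bottom} show that $\alpha$ is bounded and $\beta\to\infty$. Hence $\alpha\le L$ and $\beta+L>\deg A$, and (\ref{goal}) follows.

It remains to treat $L_2\ge c\sigma_1$ with $\sigma_2\to\infty$. By Lemma \ref{local}(a), $\mu_1-L_2<\mu_2<\mu_1$. Put $\kappa=K(1)/L_2\asymp\Pi_2(1)$. Let $B$ be $A$ or $K$, and write $B=\phi_{L_2}K_B+E_B$ as in (\ref{corner}). Then $K_B(1)=\kappa(1+o(1))$, and $E_B[k]=o(\kappa)$ by Lemma \ref{local}(b). The limit law of $S_2$ is continuous and symmetric. So Lemma \ref{couple} gives, uniformly in $k$,
\begin{equation}\label{shape}
B[k]=\kappa\bigl(\Prob(k-L_2\le S_2<k)+o(1)\bigr).
\end{equation}

Let $\mu_1+\eps\sigma_1<k\le\alpha$. Lemma \ref{locate}(a) for $A$ gives $\Prob(S_2\le\alpha-L_2)<\eps$. Since $k>\mu_2$ and $L\ge L_2$, (\ref{shape}) gives
\[
A[k]\ge\kappa(1/2-\eps-o(1)),\qquad K[k-L-1]\le\kappa(\eps+o(1)).
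\]
Hence $D[k]>0$.

Let $\beta+L\le k<\mu_1-\eps\sigma_1+L$, and put $y=k-L-1$. Lemma \ref{locate}(b) for $K$ gives $\Prob(S_2\ge\beta)<\eps$, so $\Prob(S_2>y)<\eps$. Since $y-L_2<\mu_2$ and $k-L_2>y$, (\ref{shape}) gives
\[
K[y]\ge\kappa(1/2-\eps-o(1)),\qquad A[k]\le\kappa(\eps+o(1)).
\]
Hence $D[k]<0$.

Together with (\ref{known}), this proves (\ref{goal}). So $F_w$ is unimodal, which is a contradiction.
\end{pf}

The patterns of the layered permutation with layer sizes $w$ correspond to the compositions below $w$ \cite{sv}. So we have the following.

\begin{cor}
Conjecture \ref{conj} has at most finitely many counterexamples. For every sufficiently long layered permutation, the numbers of its distinct patterns of lengths $0,1,2,\ldots$ form a unimodal sequence.
\end{cor}

\renewcommand{\refname}{REFERENCE}

\end{document}
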